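\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gn}{\mathcal{G}_{q,n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Distortion and dimension of embeddings of lamplighter groups into nonsuperreflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ostrovskii and Randrianantoanina proved that the groups $\Z_2\wr\Z_n$ embed with uniformly bounded distortions into every nonsuperreflexive Banach space. We show that distortion $3+\ep$ suffices, for any number of lamp states. No constant below $5/2$ does, because the $L_1$-distortion of these groups tends to $5/2$. For the infinite group $\Z_2\wr\Z$ we prove that the best constant is exactly $2$. We also lower the dimension needed for bounded distortion from exponential in $n$ to $O(n^{1+\ep})$, where the exponent $1$ is optimal.
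\end{abstract}

\section{Introduction}

The Ribe program asks for metric descriptions of local properties of Banach spaces. It began with Bourgain's theorem \cite{Bou86} that a Banach space fails to be superreflexive exactly when it contains all finite binary trees with uniformly bounded distortions. Families with this property are called \emph{test spaces} for superreflexivity. Further examples are diamond and Laakso graphs \cite{JS09}, their multibranching versions \cite{OR17}, and lamplighter groups \cite{OR19}. The goal of this paper is to find out how much distortion and how many dimensions lamplighter groups require. All Banach spaces are real.

\begin{definition}
For a metric space $M$ and a Banach space $X$, let $c_X(M)$ be the infimum of the distortions $\mathrm{Lip}(f)\,\mathrm{Lip}(f^{-1})$ of injective maps $f:M\to X$.
\end{definition}

Let $q,n\ge2$. An element of the lamplighter group $\gn=\Z_q\wr\Z_n$ is a pair $(x,k)$, where $x:\Z_n\to\Z_q$ lists the states of the lamps and $k\in\Z_n$ is the position of the lamplighter. Right multiplication by $t$ adds $1$ to $k$, and right multiplication by $a$ adds $1$ to $x(k)$. As in \cite{OR19}, we use the word metric $\rho$ of the generating set $\{t,ta,\dots,ta^{q-1}\}$.

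We put lamp $j$ on the edge $[j-1,j]$ of the $n$-cycle. A step then consists of crossing an edge and setting its lamp at will. Thus $\rho((x,k),(y,l))$ is the length of a shortest walk from $k$ to $l$ that crosses all edges on which $x$ and $y$ differ. The same description applies to $\Z_q\wr\Z$, with finitely supported $x$.

Naor and Peres \cite{NP08} proved that $\sup_nc_{L_1}(\Z_2\wr\Z_n)<\infty$. The main theorem of Ostrovskii and Randrianantoanina \cite[Theorem 1.3]{OR19} replaces $L_1$ by an arbitrary nonsuperreflexive space. Their proof passes through a product of six trees and leaves the constant unspecified. The theorem was later extended to lamplighters over stars and roses \cite{BMSZ21}, and over TSP-efficient subsets of $\mathbb R^m$ \cite{GRR}. These extensions enlarge the class of base spaces and do not address the best constant. Our first result is

\begin{theorem}\label{T:three}
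If $X$ is nonsuperreflexive, then $c_X(\Z_q\wr\Z_n)\le3$ for all $q,n\ge2$.
\end{theorem}

The next theorem shows that this is within a factor $6/5$ of the best possible bound.

\begin{theorem}\label{T:L1}
There is an absolute constant $C$ such that for all $q,n\ge2$
\[\frac52-\frac{C\log n}{n}\le c_{L_1}(\Z_q\wr\Z_n)\le\frac52.\]
\end{theorem}

In particular, $5/2$ is the optimal constant for the class of spaces in which $\ell_1$ is finitely representable. For the infinite group we determine the optimal constant for the whole class of nonsuperreflexive spaces.

\begin{theorem}\label{T:two}
If $X$ is nonsuperreflexive, then $c_X(\Z_q\wr\Z)\le2$ for all $q\ge2$. Equality holds for $X=L_1$.
\end{theorem}

The earlier route to an embedding of $\Z_q\wr\Z$, described in \cite{OR19}, incurs three losses. The group is embedded into a sum of two trees, with distortion at most $4$ by Stein and Taback \cite{ST13}. Finite parts of this sum are then embedded into $X$. Finally these embeddings are pasted together, which costs a factor $3+\ep$ if one uses the general theorem of Catrina and Ostrovskii \cite{CO}. In our proof the last two losses disappear.

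Since the groups contain binary trees with uniformly bounded distortions (see \cite{OR19}), Bourgain's theorem gives

\begin{corollary}
For every Banach space $X$ and every $q\ge2$, either $\sup_nc_X(\Z_q\wr\Z_n)$ and $c_X(\Z_q\wr\Z)$ are both infinite, or they are at most $3$ and $2$, respectively. The first case occurs if and only if $X$ is superreflexive.
\end{corollary}

The embedding in \cite{OR19} relies on Bourgain's embedding of trees, and so it uses exponentially many dimensions. Far fewer are needed.

\begin{theorem}\label{T:dim}
There is an absolute constant $C$ such that, for every nonsuperreflexive $X$ and all integers $q,n\ge2$, $r\ge1$, the group $\Z_q\wr\Z_n$ embeds with distortion at most $Cr$ into a subspace of $X$ of dimension at most $Cr\,n^{1+2^{-r}}\log q$.
\end{theorem}

\begin{remark}
The exponent of $n$ cannot be smaller than $1$. There are at least $q^{n/2-2}$ elements $(x,0)$ with $x$ supported on the edges in $[n/4,3n/4]$, and their mutual distances lie in $[n/2,n]$. By comparison of volumes, distortion $D$ requires dimension at least $(n/2-2)\log q/\log(1+4D)$.
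\end{remark}

\begin{remark}
Two questions are not settled here. The best constant in Theorem~\ref{T:three} lies in $[5/2,3]$, and we do not know its value. We also do not know whether dimension $O(n\log q)$ is always attainable with bounded distortion.
\end{remark}

Several ideas below come from earlier work. Reading the lamps in an arc that avoids the lamplighter is the idea of the second embedding in \cite{NP08}. The equal-signs-additive norms of Brunel and Sucheston \cite{BS75,BS76} were brought into metric embeddings in \cite{OR17}. Wu \cite[Proposition 2.8]{Wu} combined repetition of blocks in such a norm with Krivine's theorem to find $\ell_p$-sums of a hexagonal plane in nonsuperreflexive spaces. Proposition~\ref{P:trees} applies the same device to trees. The pasting in Section~\ref{S:inf} follows the logarithmic spirals of \cite{OO}, and it stabilizes the norm on two consecutive pieces, as was done for Hilbert space in \cite{COO}. Section~\ref{S:dim} borrows the use of the local lemma from dimension reduction for trees in $\ell_1$ \cite{LMM13}, and it orders coordinates much as the embedding of diamonds in \cite{JS09} does.

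\section{Proof of Theorem~\ref{T:three}}

\subsection{Outline of the proof}

In this section a \emph{tree} is a finite rooted tree with nonnegative edge lengths and its path distance. The theorem follows from two statements.

\begin{proposition}\label{P:lamp}
For every $p\in[1,\infty]$ and $\ep>0$, the group $\gn$ embeds with distortion at most $3+\ep$ into an $\ell_p$-sum of finitely many trees.
\end{proposition}

\begin{proposition}\label{P:trees}
For every nonsuperreflexive $X$ there is $p\in[1,\infty]$ such that every $\ell_p$-sum of finitely many trees embeds into $X$ with distortion arbitrarily close to $1$.
\end{proposition}

In Step 1 we attach a tree to each point of the circle and bound the resulting distances from above. In Step 2 we adjust the edge lengths to $p$ and bound the distances from below, which proves Proposition~\ref{P:lamp}. The final step is the proof of Proposition~\ref{P:trees}.

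\subsection{Step 1}\label{S:step1}

Identify the position $j$ with $j/n\in\T=\mathbb R/\Z$, and edges with closed arcs of length $1/n$. For $w\in\T$ let $|w|$ be its distance to $0$. Fix $u=(x,k)$ and $v=(y,l)$, and put
\[d=\rho(u,v)/n,\qquad m=|k-l|\le\tfrac12.\]
The points $k,l$ cut $\T$ into a \emph{short arc} of length $m$ and a \emph{long arc} of length $1-m$. Let $S$ be the union of $\{k,l\}$ and all edges on which $x\ne y$. We call the components of $\T\setminus S$ \emph{gaps} and denote their lengths by $g_i$.

A full turn followed by the short arc shows that $d\le1+m$. One can also avoid a gap of length $g$ by covering the rest of its arc twice and the other arc once. Hence
\begin{equation}\label{E:walks}
d\le 2-m-2g\quad\text{or}\quad d\le1+m-2g,
\end{equation}
according as the gap lies in the long or in the short arc. In particular all gaps have length at most $\Gamma=(2-m-d)/2$. Moreover $\sum g_i^2\le(1-m)\Gamma+m(1+m-d)/2$, that is,
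\begin{equation}\label{E:squares}
1-\sum g_i^2\ge\frac d2+m(1-m).
\end{equation}

For $o\in\T$ and $0\le s<1$ let $I=I(o,s)$ be the closed arc with center $o$ and length $s$. Let $x|I$ be the restriction of $x$ to the edges that meet $I$. Index unit vectors of $\ell_1$ by such restrictions, and set $L_{o,s}(x,k)=0$ if $k\in I$, and $L_{o,s}(x,k)=\frac12e_{x|I}$ otherwise. Then
\begin{equation}\label{E:delta}
\delta(o,s):=\|L_{o,s}(u)-L_{o,s}(v)\|_1
=\one_{\{I\cap S\ne\emptyset\}}-\tfrac12\one_{\{k\in I\}}-\tfrac12\one_{\{l\in I\}},
\end{equation}
and therefore
\begin{equation}\label{E:phi}
\Phi(s):=\int_\T\delta(o,s)\,do=1-s-\sum(g_i-s)_+.
\end{equation}

Fix $0\le s_0<\frac12<s_1\le1$ and put $W=s_1-s_0$. Let $h(r)$ be half the length of $[s_0,s_1]\cap[0,2r]$. By \eqref{E:delta},
\begin{equation}\label{E:tau}
\tau(o):=\int_{s_0}^{s_1}\delta(o,s)\,ds=h(|k-o|)+h(|l-o|)-2h(\dist(o,S)).
\end{equation}

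For fixed $o$ this is a distance in a tree. Indeed, assign to $(x,k)$ the function $r\mapsto x|I(o,2r)$ on $[0,|k-o|)$. Order these functions and their restrictions to intervals $[0,r)$ by extension, and give height $h(r)$ to a function with domain $[0,r)$. The greatest common ancestor of the functions assigned to $u$ and $v$ has domain $[0,\dist(o,S))$, so their distance is \eqref{E:tau}. Keeping only the assigned functions and their greatest common ancestors, we get a finite tree.

The function $H(w)=h(|w|)$ satisfies $|H'|=1$ on a set of measure $W$ and $H'=0$ almost everywhere else. An optimal walk $\omega:[0,d]\to\T$ passes through all of $S$, so $\tau(o)\le\int_0^d|H'(\omega(r)-o)|\,dr$. Minkowski's inequality gives
\begin{equation}\label{E:upper}
\|\tau\|_{L_p(\T)}\le W^{1/p}d.
\end{equation}

\subsection{Step 2}

We shall choose $s_0,s_1$, depending only on $p$, so that
\begin{equation}\label{E:lower}
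\|\tau\|_{L_p(\T)}\ge W^{1/p}d/3.
\end{equation}
Since $\tau$ is continuous and $\gn$ is finite, the trees attached to sufficiently many equally spaced points $o$ then give Proposition~\ref{P:lamp}.

Let $A$ be the half-circle with the same midpoint as the long arc. Put
\[\mathcal I=\int_\T\tau,\qquad\mathcal J=\int_A\tau,\qquad z=\Gamma-\tfrac12.\]
Thus $d=1-m-2z$, and $z\ge-m$ because $d\le1+m$. Also put
\[P=\int_{s_0}^{s_1}\min\{s,1-s\}\,ds=\frac14-\frac{s_0^2+(1-s_1)^2}2,\qquad R=\Big(\frac12-s_0\Big)^2.\]

\begin{lemma}\label{L:est}
{\rm(a)} If $z\le0$, then $\mathcal I\ge P+R(m-2m^2-2z)$. If in addition $\Gamma\ge s_0$, then $\mathcal J\ge P-\frac12m^2+\frac12z^2$.

{\rm(b)} If $z\ge0$, then $\mathcal J\ge P-\frac12m^2-\frac12(z+z^2)$ and
\[\mathcal I\ge\int_{s_0}^{s_1}\min\{s,1-s,\tfrac12-z\}\,ds\ge P-z^2.\]
\end{lemma}

\begin{proof}
If $z\le0$, then $g_i\le\frac12$, so $(g_i-s_0)_+\le(1-2s_0)g_i$. Integrating \eqref{E:phi} we get
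\[\mathcal I=P+R-\tfrac12\sum(g_i-s_0)_+^2\ge P+R\Big(1-2\sum g_i^2\Big),\]
and \eqref{E:squares} gives the bound on $\mathcal I$ in (a).

According as none, one, or several gaps are longer than $s$, formula \eqref{E:phi} shows that $\Phi(s)$ is at least $1-s$, $1-\Gamma$, or $s$. This gives the bound on $\mathcal I$ in (b), since cutting the graph of $\min\{s,1-s\}$ at height $\frac12-z$ removes area $z^2$.

To estimate $\mathcal J$, note that each of $I(k,s)$ and $I(l,s)$ meets $A$ in a set of measure at most
\[\tfrac12(s+m-\tfrac12)_++\tfrac12(s-m-\tfrac12)_+=(s-\tfrac12)_++\tfrac12\big(m-|s-\tfrac12|\big)_+.\]
The last term has integral at most $m^2/2$. Let $\mu(s)$ be the measure of $\{o\in A:I(o,s)\cap S=\emptyset\}$. By \eqref{E:delta},
\begin{equation}\label{E:J}
\mathcal J\ge P-\tfrac12m^2+\int_{s_0}^{s_1}\big((\tfrac12-s)_+-\mu(s)\big)\,ds.
\end{equation}
The points $o\in\T$ with $I(o,s)\cap S=\emptyset$ form arcs of lengths $g_i-s$, separated by arcs of length at least $s$. So $\mu(s)=0$ for $s\ge\Gamma$. For $s<\Gamma$ we have $\mu(s)\le\Gamma-s$ if $A$ meets at most one of these arcs, and $\mu(s)\le\frac12-s$ otherwise.

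If $s_0\le\Gamma\le\frac12$, the integral in \eqref{E:J} is therefore at least $\int_\Gamma^{1/2}(\frac12-s)\,ds=z^2/2$. If $\Gamma\ge\frac12$, it is at least $\int_0^1((\frac12-s)_+-(\Gamma-s)_+)\,ds=-(z+z^2)/2$.
\end{proof}

Choose a row of the table below with $p\in[p_0,p_1]$, and set
\[\alpha=\frac1{3P},\qquad\beta=\frac1{7R},\qquad\gamma=W^{-1/p_1}.\]
Let $\psi$ equal $\alpha$ on $A$ and $\beta$ off $A$. Let $\kappa(p)=W^{1/p}\|\psi\|_{L_{p'}(\T)}$, where $p'$ is the conjugate exponent. The decimals in the last five columns are rounded, and all other entries are exact.
\begin{center}\small
\begin{tabular}{c|cc|cc|ccc|cc}
$[p_0,p_1]$&$s_0$&$s_1$&$P$&$R$&$\alpha$&$\beta$&$\gamma$&$\kappa(p_0)$&$\kappa(p_1)$\\\hline
$[1,3/2]$&0.1&0.7&0.2&0.16&1.667&0.893&1.406&1&0.987\\
$[3/2,2]$&0.05&0.75&0.2175&0.2025&1.533&0.705&1.195&0.989&0.998\\
$[2,3]$&0&0.8&0.23&0.25&1.449&0.571&1.077&0.985&0.982\\
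$[3,\infty]$&0&1&0.25&0.25&1.333&0.571&1&0.990&0.952
\end{tabular}
\end{center}
In every row
\begin{equation}\label{E:cond}
\begin{gathered}
0\le\alpha-\beta\le1,\qquad3\alpha-2\beta\le\tfrac{10}3,\qquad\gamma R\le\tfrac13,\\
\gamma(P+\tfrac79R)\ge\tfrac49,\qquad\gamma(P+R)\ge\tfrac12,\qquad\gamma(P-\tfrac1{25})\ge\tfrac15.
\end{gathered}
\end{equation}
Since $\log\kappa$ is a convex function of $1/p$, the table gives $\kappa(p)\le1$. By H\"older's inequality,
\[W^{-1/p}\|\tau\|_{L_p(\T)}\ge\max\{\gamma\mathcal I,\mathcal K\},\qquad\mathcal K:=\int_\T\psi\tau=(\alpha-\beta)\mathcal J+\beta\mathcal I.\]
We use Lemma~\ref{L:est} and \eqref{E:cond} to show that this maximum is at least $d/3$.

\smallskip\noindent\emph{Case 1: $z\le0$ and $m\ge\frac13$.} We have
\[\gamma\mathcal I-\tfrac13d\ge\gamma P+\gamma R(m-2m^2-2z)-\tfrac13(1-m-2z).\]
The right side is nondecreasing in $z$. At $z=-m$ it equals $\gamma(P+R(3m-2m^2))-\frac13(1+m)$. This is concave in $m$ and nonnegative at $m=\frac13$ and $m=\frac12$.

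\smallskip\noindent\emph{Case 2: $z\le0$ and $m\le\frac13$.} Here $\Gamma\ge\frac16\ge s_0$, so
\[\mathcal K-\tfrac13d\ge\tfrac12(\alpha-\beta)(z^2-m^2)+\tfrac17(m-2m^2-2z)+\tfrac13(m+2z).\]
On $[-m,0]$ the $z$-derivative of the right side is at least $-\frac13-\frac27+\frac23>0$. The value at $z=-m$ is $\frac2{21}m(1-3m)\ge0$.

\smallskip\noindent\emph{Case 3: $0\le z\le\frac15$.} Here
\begin{align*}
\mathcal K&\ge\tfrac13-\tfrac12(\alpha-\beta)m^2-z\big(\tfrac12(\alpha-\beta)(1+z)+\beta z\big)\\
&\ge\tfrac13-\tfrac13m-\tfrac15(3\alpha-2\beta)z\ge\tfrac13d.
\end{align*}

\noindent\emph{Case 4: $z\ge\frac15$.} The function $f(w)=\int_{s_0}^{s_1}\min\{s,1-s,w\}\,ds$ is concave, $f(0)=0$, and $\gamma f(\frac3{10})\ge\gamma(P-\frac1{25})\ge\frac15$. Since $\frac12-z=\frac12(m+d)\in[0,\frac3{10}]$, we get
\[\gamma\mathcal I\ge\gamma f(\tfrac12-z)\ge\tfrac23(\tfrac12-z)\ge\tfrac13d.\]

This proves \eqref{E:lower} and Proposition~\ref{P:lamp}.

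\subsection{The final step of the proof of Theorem~\ref{T:three}}

A norm on $c_{00}$ is \emph{equal-signs-additive} (ESA) if it is unchanged when a zero is inserted into a sequence, and when two neighboring entries of the same sign are replaced by their sum. We use two results of Brunel and Sucheston \cite{BS75,BS76}, stated in \cite[Lemma 2.2 and Theorem 2.3]{OR17}. First, replacing any two neighboring entries by their sum does not increase an ESA norm. Second, in every nonsuperreflexive space some ESA norm is finitely representable.

A \emph{word} is a finite real sequence $w=(w_1,\dots,w_j)$. Products and powers of words denote concatenation. Put
\[\partial w=(w_1,w_2-w_1,\dots,w_j-w_{j-1},-w_j).\]
With the convention $w_0=w_{j+1}=0$, every ESA norm has the following property.
\begin{itemize}
\item[(W)] Deleting a letter of $w$ does not increase $\|\partial w\|$. If the letter lies weakly between its two neighbors, then $\|\partial w\|$ is unchanged.
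\end{itemize}
Let $\mathbf b=(0,1,0)$, and define
\[\lambda_N=\|\partial(\mathbf b^N)\|,\qquad[c_1,\dots,c_r]_N=\big\|\partial\big((c_1\mathbf b)^N\cdots(c_r\mathbf b)^N\big)\big\|.\]
By (W), $[\,\cdot\,]_N$ is a norm on $c_{00}$ which is unchanged by inserting zeros and does not increase when an entry is replaced by $0$. By convexity it is monotone on nonnegative sequences. The sequence $(\lambda_N)$ is nondecreasing and subadditive.

\begin{lemma}\label{L:ESA}
If $X$ is nonsuperreflexive, there is an ESA norm with $\|e_1\|=\lambda_1=1$ and $\lambda_N\to\infty$ which is finitely representable in every closed subspace $Y\subseteq X$ of finite codimension.
\end{lemma}

\begin{proof}
Take an ESA norm that is finitely representable in $X$. If $(\lambda_N)$ is bounded, then
\[\lambda_1\max|c_i|\le[c]_1\le2\sup_N\lambda_N\,\max|c_i|.\]
By James' theorem \cite{Jam64}, an isomorph of $c_0$ contains almost isometric copies of $c_0$. Then $c_0$, and hence $\ell_1$, is finitely representable in $X$, and we switch to the $\ell_1$-norm. So we may assume that $\lambda_N\to\infty$.

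Now replace $\|c\|$ by $\|(-\sum c_i,c_1,c_2,\dots)\|/\lambda_1$. The new norm is ESA, and it is proportional to the old one on sequences with sum $0$. If vectors $x_j\in X$ almost realize the old norm, then $x_{j_1}-x_{j_0},\dots,x_{j_r}-x_{j_0}$ almost realize the new one whenever $j_0<\dots<j_r$. If $(x_j)$ is long enough, we can choose these indices so that the images of the $x_{j_i}$ in the finite-dimensional space $X/Y$ are as close together as we wish. Small perturbations of the differences then lie in $Y$.
\end{proof}

Given a tree, list its vertices $v_1,\dots,v_j$ in depth-first order, starting with the root. The descendants of any vertex then form an interval. For a vertex $u$, let $\vf(u)$ be the word whose $i$-th letter is the distance from the root to the greatest common ancestor of $u$ and $v_i$, with a final $0$ appended.

\begin{lemma}\label{L:repeat}
Let $T_1,\dots,T_r$ be trees with words $\vf_1,\dots,\vf_r$, and let $c_i\in\mathbb R$. For $u\in\prod T_i$ put $\Psi(u)=(c_1\vf_1(u_1))^N\cdots(c_r\vf_r(u_r))^N$. Then, for every ESA norm and with $d_i=d_{T_i}(u_i,v_i)$,
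\[\Big|\,\|\partial\Psi(u)-\partial\Psi(v)\|-[c_1d_1,\dots,c_rd_r]_N\Big|\le\lambda_1\sum|c_i|d_i.\]
\end{lemma}

\begin{proof}
Fix $i$, and let $\xi,\eta$ be the distances from $u_i,v_i$ to their greatest common ancestor, so that $\xi+\eta=d_i$. Each edge between that ancestor and $u_i$ contributes to $\vf_i(u_i)-\vf_i(v_i)$ its length times the indicator of an interval, and these intervals are nested. The edges leading to $v_i$ contribute in the same way, with the opposite sign and on a disjoint interval. So this word moves monotonically between the successive values $0,\xi,-\eta,0$, or $0,-\eta,\xi,0$.

By (W), inside any longer word its $N$-th power can be replaced by $(0)(\xi,-\eta)^N(0)$ or $(0)(-\eta,\xi)^N(0)$, respectively. Adding $\eta$ to the $2N$ inner letters produces $(d_i\mathbf b)^N$, up to repeated zeros. After multiplication by $c_i$, this addition changes the norm by at most $|c_i|\eta\lambda_1$. Do this for each $i$.
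\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:trees}]
Use the norm from Lemma~\ref{L:ESA}, and let $[c]=\lim_{\mathcal U}[c]_N/\lambda_N$ along a free ultrafilter $\mathcal U$. The unit vectors form a normalized unconditional basic sequence for $[\,\cdot\,]$. By Krivine's theorem \cite{Kri76} there is $p\in[1,\infty]$ such that, for all $r$ and $\ep$, some successive blocks $c^1,\dots,c^r\in c_{00}$ are $(1+\ep)$-equivalent in $[\,\cdot\,]$ to the unit vector basis of $\ell_p^r$.

Given trees $T_1,\dots,T_r$, apply Lemma~\ref{L:repeat} with one copy of $T_i$, and of its point $u_i$, for each coefficient of $c^i$. Since $\lambda_N\to\infty$,
\[\lim_{\mathcal U}\lambda_N^{-1}\|\partial\Psi(u)-\partial\Psi(v)\|=\Big[\sum_id_ic^i\Big].\]
There are finitely many pairs $u,v$, so some $N$ gives an embedding of the $\ell_p$-sum with distortion at most $1+2\ep$. Finite representability transfers it to $X$.
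\end{proof}

This completes the proof of Theorem~\ref{T:three}.

\section{Proof of Theorem~\ref{T:L1}}\label{S:L1}

\emph{The upper bound.} Map $u$ to the function $o\mapsto L_{o,2/5}(u)$ in $L_1(\T;\ell_1)$. In the notation of Section~\ref{S:step1}, the distance between the images of $u$ and $v$ is $\Phi=\Phi(\frac25)$. The set $S$ lies in a connected set of length at most $d$, so \eqref{E:delta} gives $\Phi\le d$.

We claim that $\Phi\ge\frac25d$. At most two gaps are longer than $\frac25$. If there is none, then $\Phi=\frac35$ and $d\le\frac32$. If there is one, then $\Phi\ge1-\Gamma\ge d/2$. If there are two, then $\Phi=\frac25+(1-g_1-g_2)$. When both lie in the long arc, this is at least $\frac25+m\ge\frac25d$. Otherwise \eqref{E:walks} gives $d<1$, while $\Phi\ge\frac25$.

\smallskip
\emph{The lower bound.} We return to integer positions. The square root of the $L_1$-distance embeds isometrically into Hilbert space. So an embedding into $L_1$ with distortion $D$ yields a map $F$ into a Hilbert space, which we complexify, with
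\begin{equation}\label{E:neg}
\rho(u,v)/D\le\|F(u)-F(v)\|^2\le\rho(u,v).
\end{equation}
Let $\ell=\lfloor n/2\rfloor$ and $b=\lceil2\log_2n\rceil$. We may assume that $b<\ell$. Put $f=F(\cdot,0)$ and $g=F(\cdot,\ell)$. Let $x,y$ be independent uniformly random configurations. For a set $B$ of edges, let $x^B$ agree with $y$ on $B$ and with $x$ elsewhere. Expanding in the characters $\chi$ of $\Z_q^n$ gives
\begin{align*}
\mathcal E_B(f,g)&:=\mathbb E\|f(x)-g(x^B)\|^2\\
&=\sum_{\operatorname{supp}\chi\cap B=\emptyset}\|\hat f(\chi)-\hat g(\chi)\|^2+\sum_{\operatorname{supp}\chi\cap B\ne\emptyset}\big(\|\hat f(\chi)\|^2+\|\hat g(\chi)\|^2\big).
\end{align*}
Let $U$ and $V$ be the sets of edges in $[0,\ell+b]$ and $[\ell,n+b]$. They cover the cycle, and $Z=U\cap V$ consists of the edges in $[0,b]\cup[\ell,\ell+b]$. We claim that
\begin{equation}\label{E:poinc}
\mathcal E_{U\cup V}(f,g)+\tfrac12\mathcal E_Z(f,f)+\tfrac12\mathcal E_Z(g,g)\le\mathcal E_U(f,g)+\mathcal E_V(f,g).
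\end{equation}
The trivial character contributes twice as much on the right as on the left. For any other $\chi$ put $\nu=\|\hat f(\chi)\|^2+\|\hat g(\chi)\|^2$. If its support misses $Z$, it contributes $\nu$ on the left and at least $\nu$ on the right. Otherwise it contributes $2\nu$ on both sides. This proves \eqref{E:poinc}.

By \eqref{E:neg}, the right side of \eqref{E:poinc} is at most $(\ell+2b)+(n-\ell+2b)=n+4b$. With probability at least $1-nq^{-b}\ge1-1/n$, the configurations $x,y$ differ somewhere on every run of $b$ consecutive edges. Suppose this happens. Then
\[\rho((x,0),(x^Z,0))\ge2(\ell-b),\qquad\rho((x,\ell),(x^Z,\ell))\ge2(\ell-b).\]
Also $\rho((x,0),(y,\ell))\ge n+\ell-2b$. To see this, lift an optimal walk to $\Z$, starting at $0$. Its range has length at least $n-b$, and it ends at some $\ell'\equiv\ell\pmod n$. If $|\ell'|\le n-\ell$, the length of the walk is at least $2(n-b)-|\ell'|\ge n+\ell-2b$. Otherwise $|\ell'|\ge n+\ell$.

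Now \eqref{E:neg} and \eqref{E:poinc} give
\[D\ge\Big(1-\frac1n\Big)\frac{n+3\ell-4b}{n+4b}=\frac52-O\Big(\frac{\log n}n\Big),\]
which completes the proof of Theorem~\ref{T:L1}.

\section{Proof of Theorem~\ref{T:two}}\label{S:inf}

The lower bound for $L_1$ is the usual argument for complete bipartite graphs. Let $F$ satisfy \eqref{E:neg} on $\Z_q\wr\Z$, and let $B$ be the set of edges in $[0,\ell]$. Define $f,g,\mathcal E_B$ as above, using configurations supported on $B$. The expansion in characters gives
\[\mathcal E_B(f,f)+\mathcal E_B(g,g)\le2\mathcal E_B(f,g)\le2\ell.\]
At either end of $B$, the expected number of consecutive edges on which $x=y$ is at most $\sum_{i\ge1}q^{-i}\le1$. So each term on the left is at least $2(\ell-1)/D$. Letting $\ell\to\infty$ we get $D\ge2$.

For the upper bound, fix the norm $\|\cdot\|$ from Lemma~\ref{L:ESA}, a large integer $K$, and $N$ with $\lambda_N\ge40K^2$. Call an ESA norm $\|\cdot\|'$ \emph{admissible} if $\frac15\|\cdot\|\le\|\cdot\|'\le2\|\cdot\|$. We first embed balls in a way that works for all admissible norms at once. This uniformity will allow us to paste the embeddings without loss.

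\subsection{Step 1}

For $u=(x,k)$ and $v=(y,l)$, let $[j_-,j_+]$ be the smallest interval containing $k$, $l$ and all edges on which $x\ne y$. Then $\rho(u,v)=2(j_+-j_-)-|k-l|$. The numbers
\[d_1=k+l-2j_-,\qquad d_2=2j_+-k-l\]
are the distances in the two trees of the horocyclic product \cite{BW05}. A vertex of these trees records the position together with the lamps to its left, respectively to its right. We have
\begin{equation}\label{E:DL}
d_1,d_2\le\rho(u,v),\qquad\sigma:=\tfrac12(d_1+d_2)\ge\tfrac12\rho(u,v).
\end{equation}
Let $M$ be a ball of radius at least $1$ about the identity $\id$. Choose finite subtrees containing its two images, and let $\vf_1(u),\vf_2(u)$ be the corresponding words. Let $\Psi_M(u)$ be the word $(\vf_1(u)^N\vf_2(u)^N)^K$ minus the same word for $u=\id$.

\begin{lemma}\label{L:balls}
Let $\|\cdot\|'$ be admissible, let $M\subseteq M'$ be such balls, and let $\theta\in[0,1]$. Let $\Psi$ be the concatenation of $(1-\theta)\Psi_M$ and $\theta\Psi_{M'}$. There is $\nu\in[\lambda_N/10,4K\lambda_N]$ such that $\|\partial\Psi(t)\|'\ge(1-\frac1K)\nu$ and, for $u,v\in M$,
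\[\Big(\frac12-\frac2K\Big)\nu\rho(u,v)\le\|\partial\Psi(u)-\partial\Psi(v)\|'\le\Big(1+\frac1K\Big)\nu\rho(u,v).\]
\end{lemma}

\begin{proof}
For a finite sequence $c$ write $\langle c\rangle=[(1-\theta)c,\theta c]'_N$, where the prime refers to $\|\cdot\|'$. Let $\one_j$ be the sequence of $j$ ones, and put $\nu=\langle\one_{2K}\rangle$. Then $\frac12\lambda_N'\le\nu\le2K\lambda_N'$, so $\nu$ lies in the stated range.

Let $c=(d_1,d_2)^K$. By Lemma~\ref{L:repeat}, the distance to be estimated differs from $\langle c\rangle$ by at most
\[\lambda_1'K(d_1+d_2)\le4K\rho(u,v)\le\nu\rho(u,v)/K.\]
For the pair $t,\id$ we have $c=\one_{2K}$, which gives the first claim. By monotonicity and \eqref{E:DL}, $\langle c\rangle\le\nu\rho(u,v)$.

For the lower estimate, average $(c,0)$ and $(0,c)$ and delete the two end entries. This gives $\langle c\rangle\ge\sigma\langle\one_{2K-1}\rangle$. Averaging over the $2K$ ways to insert a zero gives $\langle\one_{2K-1}\rangle\ge(1-\frac1{2K})\nu$. It remains to use \eqref{E:DL}.
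\end{proof}

\subsection{Step 2}

The next lemma is the averaging procedure of Brunel and Sucheston, carried out along a whole segment of sequences.

\begin{lemma}\label{L:param}
For every $m$ there is $n$ with the following property. Suppose that $x_j,y_j\in X$, $1\le j\le n$, and that $z_j^\theta=(1-\theta)x_j+\theta y_j$ satisfy
\begin{equation}\label{E:equiv}
\tfrac15\|c\|\le\Big\|\sum c_jz_j^\theta\Big\|_X\le2\|c\|\qquad(c\in\mathbb R^n,\ \theta\in[0,1]).
\end{equation}
Then there are successive sets $B_1<\dots<B_m$ of indices such that, for each $\theta$, the averages $\bar z_i^\theta$ of $z_j^\theta$ over $j\in B_i$ satisfy
\[(1-\tfrac1K)\|c\|_\theta\le\Big\|\sum c_i\bar z_i^\theta\Big\|_X\le(1+\tfrac1K)\|c\|_\theta\qquad(c\in\mathbb R^m)\]
for some admissible norm $\|\cdot\|_\theta$.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample for every $n$. For fixed $r$, the functions
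\[(c,\theta)\mapsto\Big\|\sum_{i\le r}c_iz_{j_i}^\theta\Big\|_X,\qquad j_1<\dots<j_r,\]
are uniformly bounded and uniformly Lipschitz on $[-1,1]^r\times[0,1]$. They therefore form a totally bounded set in the uniform norm. By the finite Ramsey theorem and a diagonal argument, we can select subsequences of the counterexamples, with lengths tending to infinity, along which these functions converge for every $r$, uniformly in $(c,\theta)$ and in $j_1<\dots<j_r$. The limit $\nu_\theta(c)$ is a norm on $c_{00}$ which is unchanged by inserting zeros and lies between $\frac15\|c\|$ and $2\|c\|$.

For $\mathbf n=(n_1,\dots,n_r)$, let $c^{\mathbf n}$ be obtained by replacing each $c_i$ by $n_i$ copies of $c_i/n_i$. If $n_i\le n_i'$ for all $i$, then $c^{\mathbf n'}$ is an average of sequences obtained from $c^{\mathbf n}$ by inserting zeros. Hence $\nu_\theta(c^{\mathbf n})$ decreases to a limit $\|c\|_\theta$ as $\min n_i\to\infty$. Since $\|c^{\mathbf n}\|=\|c\|$, the limit is a norm with the same bounds, and it is unchanged by inserting zeros.

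If $c_i/c_{i+1}$ is a positive rational number, we may pass to the limit with $n_i/n_{i+1}=c_i/c_{i+1}$. This shows that merging $c_i$ and $c_{i+1}$ preserves $\|c\|_\theta$. By continuity $\|\cdot\|_\theta$ is ESA, and so it is admissible.

The functions $\nu_\theta(c^{\mathbf n})$ are uniformly Lipschitz on $[-1,1]^m\times[0,1]$, so they converge uniformly there. Choose a large $\mathbf n$, and then one of the selected subsequences sufficiently far out. Its consecutive sets of sizes $n_1,\dots,n_m$ satisfy the conclusion, a contradiction.
\end{proof}

\subsection{The final step of the proof of Theorem~\ref{T:two}}

Fix a large $L$ and write $|u|=\rho(u,\id)$. For $i\ge0$ let $M_i$ be the ball of radius $L^{2i+2}$. Let $m_i$ be the length of the sequences $\partial\Psi_{M_i}(u)$, and let $n_i$ be given by Lemma~\ref{L:param} for $m=m_i$. Put $n_{-1}=0$.

Using Lemma~\ref{L:ESA}, choose inductively finite sequences $\zeta^i$ in $X$, of length $n_{i-1}+n_i$ and with span $X_i$, such that
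\[\|c\|\le\Big\|\sum c_j\zeta_j^i\Big\|_X\le(1+\tfrac1K)\|c\|.\]
We take $\zeta^{i+1}$ in the common kernel of finitely many norm-one functionals that norm $X_i$ up to a factor $2$. Then $\|x\|_X\le2\|x+y\|_X$ for $x\in X_i$ and $y\in X_{i+1}$, whence $\|x\|_X+\|y\|_X\le5\|x+y\|_X$.

It follows that the last $n_i$ terms of $\zeta^i$ and the first $n_i$ terms of $\zeta^{i+1}$ satisfy \eqref{E:equiv}. Let $\bar x^i_j\in X_i$ and $\bar y^i_j\in X_{i+1}$, $j\le m_i$, be their averages over the sets from Lemma~\ref{L:param}. For $u\in M_i$ put
\[G_{2i}(u)=\sum_j(\partial\Psi_{M_i}(u))_j\,\bar x^i_j,\qquad G_{2i+1}(u)=\sum_j(\partial\Psi_{M_i}(u))_j\,\bar y^i_j.\]
For $s=j+\theta$, with $j\ge0$ an integer and $\theta\in[0,1]$, let $G_s=(1-\theta)G_j+\theta G_{j+1}$. This map is defined on the ball of radius $L^{j+1}$.

Up to factors $1\pm\frac1K$, the distances under $G_s$ are those of a map from Lemma~\ref{L:balls}. If $j=2i$, the map is $\Psi_{M_i}$ and the norm is $\|\cdot\|_\theta$; here Lemma~\ref{L:balls} is applied with weight $0$. If $j=2i+1$, the vectors $\bar y^i$ followed by the vectors $\bar x^{i+1}$ are successive averages of $\zeta^{i+1}$. By the ESA property they satisfy the same estimates as $\zeta^{i+1}$. So the map is the concatenation of $(1-\theta)\Psi_{M_i}$ and $\theta\Psi_{M_{i+1}}$, and the norm is $\|\cdot\|$.

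Consequently $H_s=G_s/\|G_s(t)\|_X$ satisfies $H_s(\id)=0$ and, for $|u|,|v|\le L^s$,
\begin{equation}\label{E:Hs}
\big(\tfrac12-O(\tfrac1K)\big)\rho(u,v)\le\|H_s(u)-H_s(v)\|_X\le\big(1+O(\tfrac1K)\big)\rho(u,v).
\end{equation}
For large $K$ we also have $\|G_s(t)\|_X\ge\lambda_N/20$ and $\|G_j(u)\|_X\le8K\lambda_N|u|$. Hence $s\mapsto H_s(u)$ is $C_K|u|$-Lipschitz on $[\log_L|u|,\infty)$, where $C_K$ depends only on $K$.

Define $F(\id)=0$ and $F(u)=H_{\log_L|u|}(u)$ for $u\ne\id$. If $1\le|v|\le|u|$ and $s=\log_L|u|$, then
\[\|F(v)-H_s(v)\|_X\le C_K|v|\,\frac{\ln(|u|/|v|)}{\ln L}\le\frac{C_K}{\ln L}\,\rho(u,v).\]
For $v=\id$ the left side is $0$. If $\ln L\ge KC_K$, it follows that $F$ satisfies \eqref{E:Hs} on the whole group. Since $K$ was arbitrary, Theorem~\ref{T:two} is proved.

\section{Proof of Theorem~\ref{T:dim}}\label{S:dim}

We use the norm from Lemma~\ref{L:ESA} and measure a word $w$ by $\|\partial w\|$. By (W), the size of a concatenation lies between the maximum and the sum of the sizes of its pieces. Implied constants in this section are absolute. Let $T$ be the complete $q^2$-ary tree of depth $n$, with edges of length $1$.

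\subsection{Step 1}

We first embed $\gn$ with distortion $O(1)$ into the $\ell_\infty$-sum of $200$ copies of $T$. For $n<400$ any injection into $T$ will do, so let $n\ge400$.

Use Section~\ref{S:step1} with $s_0=0$ and $s_1=1$, so that $h(r)=r$. If $o$ is a vertex of the cycle, assign to $(x,k)$ the string of length $n|k-o|$ whose $i$-th letter is the pair of lamps on the two $i$-th edges from $o$. These strings are vertices of $T$, and their distances are $n\tau(o)\le\rho(u,v)$. Choose $200$ vertices $o$ which form a $\frac1{200}$-net in $\T$.

Suppose $d\ge\frac18$. By \eqref{E:phi} and \eqref{E:squares}, $\int\tau=\frac12(1-\sum g_i^2)\ge\frac1{32}$. Since $\tau$ is $4$-Lipschitz, $\tau(o)\ge\frac1{32}-\frac1{50}\ge d/150$ at some point of the net.

Suppose $d<\frac18$. After a rotation, the shortest arc containing $S$ is $[-w,w]$, where $2w\le d\le4w$. At points of the net near $\frac14$ and $-\frac14$, the values of $\tau$ are $2w-k-l$ and $2w+k+l$. One of them is at least $d/2$.

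It therefore suffices to prove the theorem for $T$ in place of $\gn$.

\subsection{Step 2}

For distinct $u,v\in T$, the \emph{branch} of $u$ consists of the vertices on the path from $u$ to the greatest common ancestor of $u$ and $v$, that ancestor excluded. The branch of $v$ is defined likewise. Assume that the branch of $u$ is the longer one and has $\ell$ vertices. The \emph{scale} of the pair is the integer $j\in[0,\log_2n]$ with $2^{j+1}-1\le\ell<2^{j+2}-1$. Thus $d_T(u,v)<2^{j+3}$.

\begin{lemma}\label{L:scales}
For integers $0\le b'\le b$ there is a $1$-Lipschitz map from $T$ to words of length $O(2^{2b-b'}\log q)$ under which every pair with scale in $[b',b]$ is contracted by a factor $O(1)$ at most.
\end{lemma}

\begin{proof}
For a vertex $w$ of depth $i$, let $w_j$ be its ancestor of depth $2^j\lfloor i/2^j\rfloor$. Choose independent fair bits $\xi(j,w)$, and put
\[\pi(w)=\big(\xi(b,w_b),\xi(b-1,w_{b-1}),\dots,\xi(b',w_{b'})\big).\]
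Using the lexicographic order, regard $\pi(w)$ as an element of $\{1,\dots,m\}$, where $m=2^{b-b'+1}$. Let $f(u)$ be the word of length $m+1$ whose $i$-th letter counts the vertices $w$ with $\pi(w)\ge i$ on the path from the root to $u$. Let $F$ be the concatenation of $N$ independent copies of $f$, divided by $\lambda_N$. Along an edge of $T$ the word $f$ changes by $(1,\dots,1,0,\dots,0)$, so $F$ is $1$-Lipschitz by (W).

Take a pair $u,v$ with scale $j\in[b',b]$. On its two branches $w_j$ takes at most $10$ values. Since $\ell\ge2^{j+1}-1$, one of these values, $w^*$, lies on the branch of $u$ and is taken by exactly $2^j$ vertices of that branch. It is taken by no vertex of the branch of $v$.

Call a copy of $f$ \emph{successful} if $\xi(j,\cdot)$ is $1$ at $w^*$ and $0$ at the other values. This has probability at least $2^{-10}$. The strings that agree with $\pi(w^*)$ in places $b,\dots,j$ form an interval. In a successful copy, the vertices of the two branches that $\pi$ sends to this interval are precisely the $2^j$ vertices above. So two letters of $f(u)-f(v)$ differ by $2^j$, and one of them has absolute value at least $2^{j-1}$.

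By Chernoff's inequality, the event that fewer than $2^{-11}N$ copies are successful has probability at most $\exp(-2^{-13}N)$. It depends only on bits at vertices within distance $2^{b+4}$ of $u$. So it is mutually independent of all but $\Delta\le q^{O(2^b)}$ of the corresponding events for other pairs. The Lov\'asz local lemma \cite{AS} says that all these events can be avoided if their probabilities are at most $1/(e(\Delta+1))$. This holds for some $N=O(2^b\log q)$.

Fix such an outcome. For each pair, at least $2^{-12}N$ copies contain letters of one and the same sign and of absolute value at least $2^{j-1}$. Keep one such letter and the final zero in each of these copies, and delete everything else. By (W), monotonicity, and the subadditivity of $(\lambda_N)$,
\[\|\partial F(u)-\partial F(v)\|\ge2^{j-1}\lambda_{\lceil2^{-12}N\rceil}/\lambda_N\ge2^{j-13}\ge2^{-16}d_T(u,v).\]
The words have length $N(m+1)=O(2^{2b-b'}\log q)$.
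\end{proof}

\subsection{The final step of the proof of Theorem~\ref{T:dim}}

Put $\Lambda=\lceil\log_2n\rceil$, $E=\lceil2^{-r}\Lambda\rceil$, and $b_i=\Lambda-(2^i-1)E$. Then $b_{r+1}\le0$ and $2b_i-b_{i+1}=\Lambda+E$. Apply Lemma~\ref{L:scales} to $[\max\{b_{i+1},0\},b_i]$ for each $i\in\{0,\dots,r\}$ with $b_i\ge0$, and concatenate the resulting maps. These intervals cover all scales, so the distortion is $O(r)$. The total length of the words is
\[O(r2^{\Lambda+E}\log q)=O(r\,n^{1+2^{-r}}\log q).\]
The words of this length form a normed space of the same dimension, which is $2$-isomorphic to a subspace of $X$. This completes the proof of Theorem~\ref{T:dim}.

\end{document}
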